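\documentclass[12pt]{iopart}

\usepackage{iopams}
\newtheorem{stat}{Statement}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sgn}{\mathop{\mathrm{sgn}}}
\newcommand{\NN}{\mathcal{N}}

\begin{document}

\title[]{The two momentum fields of a quantum ensemble are carried by a deterministic flow that relabelling turns into a Markov jump process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A wave function defines two momentum fields, equal to the mass times Nelson's forward and backward velocities. It has been argued that indistinguishability makes an ensemble with these momenta equivalent to a stochastic process. Here both the ensemble and the process are constructed, in any dimension and for every solution of the Schr\"odinger equation in the Sobolev space $H^2$, with nodes and Coulomb singularities allowed. With one auxiliary variable, the ensemble moves by a deterministic flow that preserves the Born distribution and switches between the two fields as rarely as possible. Frequent exchange of labels among members with equal position and momentum converges in total variation to an explicit Markov jump process. Exchange among all members at the same position gives Bohmian motion, and no relabelling gives Nelson's diffusion. The velocities of the paths reproduce the quantum averages that are quadratic in the momentum. This is optimal: no positive phase-space model with the quantum density and current reproduces, for all states, the average of any non-quadratic convex function of the momentum.
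\end{abstract}

\section{Introduction} \label{int}

Since 1926 the state of a spinless nonrelativistic system has been described by a solution of the equation
\begin{equation}\label{schr}
\fl i\hbar\,\partial_t\psi=\hat H\psi=-\frac{\hbar^2}{2m}\Delta\psi+V\psi,\qquad x\in\RR^d,
\end{equation}
and $w=|\psi|^2$ has been read, after Born, as the distribution of positions in an ensemble of copies of the system. This reading concerns one instant at a time. It does not say whether the members of the ensemble can be given paths, or how much of the quantum statistics such paths can carry. The proposals considered below are built from the current velocity and the osmotic velocity,
\begin{equation}\label{vu}
\fl v=2\nu\,\mathrm{Im}\frac{\nabla\psi}{\psi},\qquad u=2\nu\,\mathrm{Re}\frac{\nabla\psi}{\psi}=\nu\frac{\nabla w}{w},\qquad \nu=\frac{\hbar}{2m}.
\end{equation}

The first proposal grew out of Madelung's hydrodynamics \cite{Mad}. In Bohm's theory \cite{Bohm} each member moves with velocity $v$. Berndl \emph{et al} \cite{Ber} proved that almost all of these paths exist globally for a large class of potentials that are smooth off their singularities, provided the initial state lies in the domain of every power of $\hat H$. Teufel and Tumulka \cite{TT} gave a general criterion for continuously differentiable currents, and noted that nodes prevent the use of the DiPerna--Lions theory of rough vector fields. Bohmian paths reproduce the density and the current, but carry only part of the kinetic energy.

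The second proposal is due to F\'enyes and Nelson \cite{Fen,Nel}, and was established for states of finite energy by Carlen \cite{Car}. The members diffuse, with forward and backward mean velocities
\begin{equation}\label{b}
\fl b_\sigma=v+\sigma u,\qquad \sigma=\pm1 .
\end{equation}
The paths themselves have no velocity.

Chuprikov \cite{Chu} proposed that $mb_+$ and $mb_-$ are the actual momenta of the members, present with equal weights at each point. He obtained them from the local momentum and kinetic energy after discarding from the latter the term
\begin{equation}\label{Uw}
\fl U_w=-\frac{\hbar^2}{4m}\frac{\Delta w}{w}.
\end{equation}
He then argued that a meeting of two indistinguishable members amounts to a random collision, so that the deterministic ensemble is equivalent to Nelson's Brownian motion. The argument is qualitative, and neither the paths nor the process are constructed. The same distribution of momenta is the two-valued case of the phase-space representation of Budiyono and Rohrlich \cite{BR,Bud}. They showed that it gives the quantum averages of observables up to second order in the momentum. There the sign is postulated to fluctuate with a fixed distribution. We know of no construction of paths whose positions and velocities have this distribution at all times.

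This paper supplies the construction and settles the proposed equivalence. Section \ref{fields} controls the fields near the nodes. Section \ref{flow} shows that the discarded term $U_w$ drives a deterministic flow with exactly the two momenta, and that no ensemble with these momenta switches between them less often. The same proof gives Bohmian paths for all $H^2$ states, with no smoothness of $V$. Section \ref{heis} shows that second order in the momentum is a barrier for every positive model. Section \ref{ind} proves the equivalence with a stochastic process, which turns out to be a jump process and cannot be a diffusion.

Several ideas are borrowed. The auxiliary variable acts like a configurational Nos\'e--Hoover thermostat \cite{BT,SDC}. Its exponential distribution, and the emergence of a Markov process when it is frequently resampled, come from the Monte Carlo dynamics of Nishimura, Zhang and Suchard \cite{NZS} and of Chin and Nishimura \cite{CN}. The limit theorem of \cite{CN} concerns a stationary, positive, twice continuously differentiable density and a volume-preserving motion. None of these assumptions is available here, and our proof is different. The use of maximal functions for uniqueness of paths follows Crippa and De Lellis \cite{CDL}. Exchange of labels as a model of collisions goes back to Harris \cite{Har}. Our jump rates have the minimal form used in Bell-type processes \cite{DGTZ} and in the zig-zag model of the Dirac electron \cite{CW}.

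\section{The velocity fields and their integral curves in the space $\RR^d$} \label{fields}

Fix any $T>0$. We assume only that $V$ is real and that $\psi$ is a normalized solution of (\ref{schr}) with
\begin{equation}\label{hyp}
\fl \psi\in C([0,T];H^2(\RR^d))\cap C^1([0,T];L^2(\RR^d)).
\end{equation}
By the Kato--Rellich theorem, this holds for every initial state in $H^2$ if $V$ is bounded relative to the kinetic energy with bound less than one. A single particle corresponds to $d=3$. Any number of particles with Coulomb interactions is also covered, unequal masses being absorbed by rescaling the coordinates. We write $\int\!\!\int$ for the integral over $\RR^d\times[0,T]$.

Choose Borel representatives of $\psi$ and its derivatives, and put
\begin{equation}\label{c}
\fl c=\nu\frac{\Delta w}{w}=-\frac{2U_w}{\hbar}.
\end{equation}
At the nodes we set $v$, $u$ and $c$ equal to zero. We have $\Delta w=2|\nabla\psi|^2+2\,\mathrm{Re}(\psi^*\Delta\psi)$, and $\nabla\psi=0$ almost everywhere on the nodal set. Hence $wc=\nu\Delta w$ and $w(|v|^2+|u|^2)=4\nu^2|\nabla\psi|^2$ almost everywhere, and both functions are integrable. In the sense of distributions,
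\begin{equation}\label{bal}
\fl \partial_tw+\nabla\cdot(wv)=0,\qquad \nabla\cdot(wu)=wc .
\end{equation}
The number
\begin{equation}\label{N}
\fl \NN=\frac12\int\!\!\int|c|\,w=\frac1\hbar\int\!\!\int|U_w|\,w
\end{equation}
is finite. It is also positive, because a probability density on $\RR^d$ cannot be harmonic.

The fields are in general unbounded near the nodes. Let us show that they still obey a Lipschitz estimate whose constant is integrable with the weight $w$.

\begin{stat}\label{s1}
There is a Borel function $G\geq|c|$, with values in $[0,\infty]$ and $\int\!\!\int Gw<\infty$, such that each of the fields $a=v,b_+,b_-$ satisfies
\begin{equation}\label{lip}
\fl |a(x,t)-a(y,t)|\leq|x-y|\,[G(x,t)+G(y,t)]
\end{equation}
for all $t$ and all $x\neq y$.
\end{stat}

We use two standard facts about the Hardy--Littlewood maximal operator $\mathcal M$ (see, e.g., \cite{CDL}). It is bounded on $L^2$. For $f\in H^1(\RR^d)$ and any Lebesgue points $x,y$ of $f$,
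\begin{eqnarray*}
\fl |f(x)-f(y)|\leq C_d\,|x-y|\,\bigl[\mathcal M|\nabla f|(x)+\mathcal M|\nabla f|(y)\bigr].
\end{eqnarray*}
At fixed $t$, put $g_1=|\nabla\psi|+C_d\mathcal M|\nabla\psi|$ and $g_2=C_d\mathcal M|D^2\psi|$, where $D^2\psi$ is the Hessian, and let $\xi_i=g_i/|\psi|$. Let $x,y$ be Lebesgue points of $\psi$ and $\nabla\psi$, ordered so that $|\psi(x)|\geq|\psi(y)|>0$. Then
\begin{eqnarray*}
\fl \left|\frac{\nabla\psi(x)}{\psi(x)}-\frac{\nabla\psi(y)}{\psi(y)}\right|
\leq\frac{|\nabla\psi(x)-\nabla\psi(y)|}{|\psi(x)|}+\frac{|\nabla\psi(y)|}{|\psi(y)|}\,\frac{|\psi(x)-\psi(y)|}{|\psi(x)|}\\
\leq|x-y|\,\bigl\{\xi_2(x)+\xi_2(y)+\xi_1(y)[\xi_1(x)+\xi_1(y)]\bigr\}\\
\leq|x-y|\,\bigl\{\xi_2(x)+2\xi_1^2(x)+\xi_2(y)+2\xi_1^2(y)\bigr\}.
\end{eqnarray*}
Set $G=|c|+4\nu(\xi_2+2\xi_1^2)$ at the Lebesgue points where $\psi\neq0$, and $G=\infty$ elsewhere. Then (\ref{lip}) holds, and the second set has measure zero for $w\,dx$. Finally,
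\begin{eqnarray*}
\fl \int(\xi_2+2\xi_1^2)\,w\,dx\leq\|g_2\|_2+2\|g_1\|_2^2,
\end{eqnarray*}
which is bounded on $[0,T]$ by (\ref{hyp}). This proves Statement \ref{s1}.

A \emph{regular arc} of the field $a$ is an absolutely continuous curve $\gamma$, on a compact time interval, with $\dot\gamma_t=a(\gamma_t,t)$ almost everywhere and $\int G(\gamma_t,t)\,dt<\infty$. By (\ref{lip}) and Gronwall's inequality, \emph{two regular arcs of the same field that meet at one instant coincide on their common interval.} So each point $(x,s)$ is the start of a unique maximal arc that is regular on compact subintervals. This arc may end before $T$, or reduce to a point. The regular arcs form a Borel set of curves, and each is determined by its time interval and starting point. By the Lusin--Souslin theorem (an injective Borel map between standard Borel spaces has Borel image and Borel inverse), they depend measurably on these data.

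\section{On the dynamical meaning of the field $U_w$ and the deterministic motion of the ensemble} \label{flow}

We first make the picture of \cite{Chu} precise. A \emph{two-momentum ensemble} is a random path $(X_t,\sigma_t)$, $0\leq t\leq T$, with the following properties.
\begin{enumerate}
\item The sign $\sigma_t=\pm1$ is right-continuous and has a finite number $N$ of switches.
\item The position is absolutely continuous, and $\dot X_t=b_{\sigma_t}(X_t,t)$ for almost all $t$.
\item At every $t$, the pair $(X_t,\sigma_t)$ has density $w(x,t)/2$ on $\RR^d\times\{\pm1\}$.
\end{enumerate}
No Markov property is assumed. Since $\EE\int G(X_t,t)\,dt=\int\!\!\int Gw<\infty$, almost every path of such an ensemble consists of regular arcs. Thus nothing is lost by considering only these arcs.

Let us show that the members cannot simply follow one field each.

\begin{stat}\label{s2}
Every two-momentum ensemble satisfies $\EE N\geq\NN$.
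\end{stat}

Take $\varphi\in C_c^\infty(\RR^d\times(0,T))$ with $|\varphi|\leq1$. The function $\sigma_t\varphi(X_t,t)$ vanishes at both ends of the interval, and each of its jumps has size at most $2$. Therefore
\begin{eqnarray*}
\fl \left|\int_0^T\sigma_t\,(\partial_t\varphi+v\cdot\nabla\varphi+\sigma_tu\cdot\nabla\varphi)(X_t,t)\,dt\right|\leq2N .
\end{eqnarray*}
By (iii) and (\ref{bal}), the integral has expectation $\int\!\!\int wu\cdot\nabla\varphi=-\int\!\!\int wc\,\varphi$. Taking the supremum over $\varphi$ gives $2\NN\leq2\EE N$, as required.

This bound is attained by a deterministic motion. Give each member one more real coordinate $Z$, and consider the equations
\begin{equation}\label{ode}
\fl \dot X=v(X,t)+\sgn(Z)\,u(X,t),\qquad \dot Z=-\frac2\hbar U_w(X,t)=c(X,t),
\end{equation}
together with the probability density
\begin{equation}\label{rho}
\fl \rho_t(x,z)=\frac12\,w(x,t)\,e^{-|z|}.
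\end{equation}
Call an absolutely continuous solution of (\ref{ode}) \emph{regular} if $\int G(X_t,t)\,dt<\infty$ and $Z$ has finitely many zeros, each of them an interior point at which $Z$ changes sign.

\begin{stat}\label{s3}
For $\rho_0$-almost every initial point, (\ref{ode}) has exactly one regular solution on $[0,T]$. The resulting flow is injective and carries $\rho_0$ to $\rho_t$. Its law is the only probability measure on absolutely continuous solutions of (\ref{ode}) with one-time densities $\rho_t$. The pair $(X,\sgn Z)$, taken right-continuous, is a two-momentum ensemble with $\EE N=\NN$.
\end{stat}

The derivative of $e^{-|z|}$ is $-\sgn(z)e^{-|z|}$, so (\ref{bal}) gives
\begin{equation}\label{liou}
\fl \partial_t\rho+\nabla\cdot\bigl[\rho\,(v+\sgn(z)u)\bigr]+\partial_z(\rho c)
=\frac12e^{-|z|}\bigl[\sgn(z)\,wc-\sgn(z)\,wc\bigr]=0 .
\end{equation}
We apply Ambrosio's superposition principle \cite{AC}, which states the following. Let $\mu_t$ be a weakly continuous family of probability measures on a Euclidean space that solves the continuity equation for a Borel field $a$ with $\int_0^T\!\int|a|\,d\mu_t\,dt<\infty$. Then some probability measure on the absolutely continuous integral curves of $a$ has marginal $\mu_t$ at every $t$. The hypotheses hold for (\ref{liou}) by section \ref{fields}.

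Take any measure on solutions of (\ref{ode}) with densities $\rho_t$. We show that it is concentrated on regular solutions. Almost surely $\int G(X_t,t)\,dt<\infty$. Also, almost surely $Z_t\neq0$ for $t=0$, for $t=T$ and for almost every $t$. Let $n_0\leq\infty$ be the number of zeros of $Z$, and put
\begin{eqnarray*}
\fl J_\varepsilon=\int_0^T\mathbf 1_{\{|Z_t|<\varepsilon\}}\,|\dot Z_t|\,dt,\qquad\mbox{so that}\qquad \EE J_\varepsilon=2\NN\,(1-e^{-\varepsilon}).
\end{eqnarray*}
Any finite set of zeros can be enclosed, one by one, in disjoint intervals at whose ends $Z\neq0$. For small $\varepsilon$, each interval contributes at least $2\varepsilon$ to $J_\varepsilon$, because $|Z|$ must descend from $\varepsilon$ to $0$ and return. Hence $n_0\leq\liminf_{\varepsilon\to0}J_\varepsilon/2\varepsilon$, and Fatou's lemma gives $\EE n_0\leq\NN$.

In particular $n_0$ is almost surely finite, so $(X,\sgn Z)$ is a two-momentum ensemble. Every switch is a zero of $Z$. By Statement \ref{s2},
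\begin{equation}\label{squeeze}
\fl \NN\leq\EE N\leq\EE n_0\leq\NN .
\end{equation}
Thus $N=n_0$ almost surely. Every zero is then a change of sign, and almost every solution is regular.

Now take two regular solutions with the same initial point. Until the first instant at which either $Z$ vanishes, their positions are regular arcs of the same field, and so coincide. By the second equation in (\ref{ode}), their values of $Z$ coincide too. Both therefore vanish at that instant, and both change sign. Repeating this finitely many times shows that the solutions are equal. The same argument run backwards gives injectivity. The measure is therefore the image of $\rho_0$ under the map that sends an initial point to its regular solution. This proves Statement \ref{s3}, which applies equally to every subinterval of $[0,T]$.

Applying the superposition principle to the first equation in (\ref{bal}), and using the uniqueness of regular arcs, we obtain a by-product. \emph{Under (\ref{hyp}), almost every point, with respect to $w(x,0)\,dx$, starts a unique regular arc $Y$ of $v$ on $[0,T]$, and $Y_t$ has density $w(\cdot,t)$.} Bohmian paths thus exist without the smoothness required in \cite{Ber,TT}. Uniqueness here is among regular arcs, and hence among all ensembles of integral curves of $v$ that obey Born's rule.

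As an example, take the ground state of the one-dimensional oscillator, with $w\propto e^{-x^2/\ell^2}$ and $\ell^2=\hbar/m\omega$. Bohmian particles are at rest in this state, whereas (\ref{ode}) reads
\begin{eqnarray*}
\fl \dot X=-\sgn(Z)\,\omega X,\qquad \dot Z=\omega\,(2X^2/\ell^2-1).
\end{eqnarray*}
The quantity $|Z|+X^2/\ell^2-\ln|X/\ell|$ is conserved. Almost every member oscillates between two turning points on one side of the origin, and the mean switching rate is $\NN/T=\omega\sqrt{2/(\pi e)}$.

\section{The Heisenberg relations and the limit of agreement with the quantum statistics of momentum} \label{heis}

In a two-momentum ensemble, $P=mb_\sigma(X,t)$ is the mass times the velocity of the path. Since $\hat p\psi=m(v-iu)\psi$, averaging over $\sigma$ gives the identity of Budiyono and Rohrlich \cite{BR},
\begin{equation}\label{quad}
\fl \EE\bigl[P\cdot a_2(X)P+a_1(X)\cdot P+a_0(X)\bigr]
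=\Bigl\langle\hat p\cdot a_2\hat p+\frac12(a_1\cdot\hat p+\hat p\cdot a_1)+a_0\Bigr\rangle_\psi .
\end{equation}
Here the symmetric matrix $a_2$, the vector $a_1$ and the scalar $a_0$ are bounded real functions of $x$, and the right side is understood as a quadratic form. So the paths of section \ref{flow} carry the whole kinetic energy. The variances of $X$ and $P$ equal the quantum variances at all times, and the Heisenberg relations follow.

It is known that this distribution does not give the full quantum distribution of momentum \cite{Bud}. Quantum backflow \cite{BM} shows that no positive model with the quantum current can do so. One might still hope to gain some further averages, such as $\langle\hat p^4\rangle$ or $\langle|\hat p|\rangle$, by using more momenta at each point. Let us show that not even one further convex average can be gained.

\begin{stat}\label{s4}
Let $F:\RR^d\to\RR$ be convex and not a polynomial of degree at most two. Then there is a normalized state $\psi$, with Fourier transform in $C_c^\infty$, such that
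\begin{eqnarray*}
\fl \EE F(P)>\langle F(\hat p)\rangle_\psi
\end{eqnarray*}
for every random pair $(X,P)$ in which $X$ has density $w$, $P$ is integrable and $\EE[P\,|\,X]=mv(X)$.
\end{stat}

By Jensen's inequality, $\EE F(P)\geq\int F(mv)\,w\,dx$. It therefore suffices to assume that
\begin{equation}\label{jen}
\fl \int F(mv)\,w\,dx\leq\langle\psi,F(\hat p)\psi\rangle
\end{equation}
for all such $\psi$, and to deduce that $F$ is a polynomial of degree at most two. Both sides scale alike, so $\psi$ need not be normalized. Put $\hbar=1$.

Take $k,q\in\RR^d$ with $q\neq0$, and real numbers $\alpha,\beta$. Let $g$ be a real function with $\|g\|_2=1$ and Fourier transform in $C_c^\infty$. Consider
\begin{eqnarray*}
\fl \psi(x)=L^{-d/2}g(x/L)\,e^{ik\cdot x}f(q\cdot x),\qquad f(s)=1+\varepsilon(\alpha e^{is}-\beta e^{-is}),
\end{eqnarray*}
with $\varepsilon$ so small that $f$ has no zeros. Off the nodes, $mv=k+q\,\theta(q\cdot x)$, where $\theta=\mathrm{Im}(f'/f)$. As $L\to\infty$, the continuous periodic factor on the left of (\ref{jen}) is replaced by its mean, and the momentum distribution concentrates at $k$ and $k\pm q$. Hence
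\begin{equation}\label{per}
\fl \frac1{2\pi}\int_0^{2\pi}F(k+q\theta)\,|f|^2ds\leq F(k)+\varepsilon^2\alpha^2F(k+q)+\varepsilon^2\beta^2F(k-q).
\end{equation}
This is an equality for affine functions. It holds for $|p|^2$, because $\theta^2|f|^2\leq|f'|^2$. Since $k$ is arbitrary, it survives convolution of $F$ with a nonnegative, compactly supported mollifier $\chi_\delta$. So it holds for the smooth function $F_\delta=F*\chi_\delta+\delta|p|^2$, where $\delta>0$.

Restrict $F_\delta$ to any line, writing $\phi(y)=F_\delta(k_0+ye)$ with $|e|=1$, and put $A=\phi''>0$. Use (\ref{per}) with $k=k_0+ye$ and $q=re$, after subtracting from $F_\delta$ its tangent affine function at $k$. Since $\theta=\varepsilon(\alpha+\beta)\cos s+O(\varepsilon^2)$, the terms of order $\varepsilon^2$ give
\begin{eqnarray*}
\fl \frac14A(y)\,r^2(\alpha+\beta)^2\leq\alpha^2B(r)+\beta^2B(-r),\qquad B(r)=\phi(y+r)-\phi(y)-r\phi'(y).
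\end{eqnarray*}
Choose $\alpha=1+\kappa r$ and $\beta=1-\kappa r$, and insert $B(r)=Ar^2/2+A'r^3/6+A''r^4/24+O(r^5)$. The terms of order $r^2$ cancel, and those of order $r^4$ give
\begin{eqnarray*}
\fl A\kappa^2+\frac23A'\kappa+\frac1{12}A''\geq0\qquad\mbox{for all real }\kappa .
\end{eqnarray*}
The discriminant is therefore nonpositive, that is, $3AA''\geq4A'^2$. Consequently
\begin{equation}\label{conc}
\fl \bigl(A^{-1/3}\bigr)''=-\frac19A^{-7/3}\bigl(3AA''-4A'^2\bigr)\leq0 .
\end{equation}
A positive concave function on the whole line is constant. Thus the third derivative of $F_\delta$ vanishes along every line, and $F_\delta$ is a polynomial of degree at most two. So is its locally uniform limit $F$. This proves Statement \ref{s4}.

The barrier extends beyond convex functions. Suppose that a model reproduces the density, the current and the mean kinetic energy of all these states. Let $F\in C^2$ be non-quadratic, with Hessian bounded below. Then $F+C|p|^2$ is convex for large $C$, so by Statement \ref{s4} the model fails to reproduce $\langle F(\hat p)\rangle$ in some state. This applies, for instance, to $F=\cos(a\cdot p)$ for each fixed $a\neq0$.

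\section{Indistinguishability and the passage from deterministic to stochastic dynamics} \label{ind}

If members of the ensemble cannot be told apart, a label may pass from one to another without any change in the ensemble. Let all members follow the flow (\ref{ode}). Divide $[0,T]$ into cells of length $h=T/n$. At each instant $t_j=jh$, $0<j<n$, pass the label to a member drawn at random from $\rho_{t_j}$, under one of two conditions.

\emph{Rule I.} The new member has the same position and the same sign, and hence the same momentum. By (\ref{rho}), this replaces $|Z|$ by an independent exponential variable of mean one.

\emph{Rule II.} The new member has the same position. This also replaces the sign by an independent fair sign. It is the literal form of the random collision described in \cite{Chu}.

Both rules preserve $\rho_{t_j}$. Within each cell, the path of the label therefore has the same law as the deterministic flow, and on $[0,T]$ it is a two-momentum ensemble. Let $\mathsf P_h$ be the law of $(X,\sigma)$ under rule I. Let $N_j$ be the number of switches inside the $j$th cell, and put
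\begin{equation}\label{delta}
\fl \delta_h=\sum_j\EE\,(N_j-1)_+,\qquad\mbox{where } r_+=\max(r,0).
\end{equation}
This number may be computed for the deterministic flow. There $\sum_j(N_j-1)_+$ is at most $N$, and it vanishes once $h$ is smaller than all gaps between switches. By dominated convergence, $\delta_h\to0$ as $h\to0$.

Next we define a piecewise deterministic Markov process, in the manner of Davis \cite{Dav}, with no auxiliary variable. Draw $(X_0,\sigma_0)$ with density $w(x,0)/2$. Follow the maximal regular arc of $b_\sigma$, and reverse the sign at the rate
\begin{equation}\label{rate}
\fl \lambda_\sigma(x,t)=(-\sigma c)_+=\frac2\hbar\bigl(\sigma U_w(x,t)\bigr)_+ .
\end{equation}
That is, switch when the integral of $\lambda_\sigma$ along the arc reaches an independent exponential variable of mean one, and then start afresh on the arc of $b_{-\sigma}$. The run fails if it does not reach time $T$, either because an arc ends or because switches accumulate. Let $\mathsf Q$ be the law of the runs that do not fail. So far we know only that its mass is at most one. The main result is as follows.

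\begin{stat}\label{s5}
Assume (\ref{hyp}).

(a) The Markov process almost surely does not fail. It is a two-momentum ensemble with the least possible mean number of switches, $\EE N=\NN$. For every measurable set $S$ of paths,
\begin{equation}\label{tv}
\fl |\mathsf P_h(S)-\mathsf Q(S)|\leq2\delta_h .
\end{equation}
Thus the flow (\ref{ode}), relabelled by rule I, converges to this process in total variation.

(b) Under rule II, $\sup_{t\leq T}|X_t-Y_t|\to0$ in probability as $h\to0$, where $Y$ is the Bohmian path with $Y_0=X_0$.

(c) Nelson's diffusion is not the position process of any two-momentum ensemble, nor a weak limit of such processes in $C([0,T];\RR^d)$.
\end{stat}

We begin with (a). Both $\mathsf P_h$ and $\mathsf Q$ are obtained from the same initial law by chaining transition laws over the cells. For $\mathsf Q$ this follows from the uniqueness of regular arcs and the lack of memory of the exponential law. We compare the two transition laws on one cell $[s,s']$, starting from $(x,\sigma)$. Let $\mathsf K$ be the law of $(X,\sgn Z)$ for the flow started at $(x,\sigma\eta)$, with $\eta$ exponential of mean one. By Statement \ref{s3}, it is defined for almost every $(x,\sigma)$ with respect to $w(x,s)/2$. Let $\mathsf K'$ be the law on the cell of the Markov runs that do not fail there.

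Let $\gamma$ be the maximal regular arc of $b_\sigma$ from $(x,s)$, restricted to the cell, and put
\begin{eqnarray*}
\fl M(t)=\max_{s\leq r\leq t}\int_s^r(-\sigma c)(\gamma_{r'},r')\,dr',\qquad M_*=\sup_tM(t)\in[0,\infty].
\end{eqnarray*}
The function $M$ is locally absolutely continuous, with $M(s)=0$ and $0\leq\dot M(t)\leq\lambda_\sigma(\gamma_t,t)$. By (\ref{ode}), the first switch of the flow occurs at the first instant $\tau$ at which $M(\tau)=\eta$. If there is no switch, set $\tau=s'$. For a path on the cell, define
\begin{eqnarray*}
\fl \Lambda=\int_s^{s'}\lambda_{\sigma_t}(X_t,t)\,dt,\qquad D=\Lambda-M(\tau)\geq0 .
\end{eqnarray*}

There is at most one path with no switch. If it exists, its mass is $e^{-M(s')}$ under $\mathsf K$ and $e^{-\Lambda}$ under $\mathsf K'$. A path with exactly one switch consists of two regular arcs, and so is determined by $\tau$. On the set of these paths,
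\begin{eqnarray*}
\fl \mathsf K(d\tau)\leq e^{-M(\tau)}\dot M(\tau)\,d\tau,\qquad \mathsf K'(d\tau)=e^{-\Lambda}\lambda_\sigma(\gamma_\tau,\tau)\,d\tau .
\end{eqnarray*}
The first relation is an inequality because its right side also counts paths with further switches. Since $\dot M\leq\lambda_\sigma$, we have $\mathsf K'\geq e^{-D}\mathsf K$ on all paths with at most one switch. Chaining over the cells gives
\begin{equation}\label{dom}
\fl \mathsf Q\geq W\,\mathsf P_h,\qquad W=\prod_j\mathbf 1_{\{N_j\leq1\}}\,e^{-D_j}\leq1 .
\end{equation}

The mean of $\sum_jD_j$ under $\mathsf P_h$ can be found exactly. Under $\mathsf K$, a switch occurs precisely when $\eta\leq M_*$, and $M(\tau)=\min(\eta,M_*)$. The mean of $M(\tau)$ is thus $1-e^{-M_*}$, which is the probability of at least one switch in the cell. Also, by property (iii) and Statement \ref{s3},
\begin{eqnarray*}
\fl \sum_j\EE\Lambda_j=\frac12\int\!\!\int(\lambda_++\lambda_-)\,w=\NN=\sum_j\EE N_j .
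\end{eqnarray*}
Subtracting, we obtain $\sum_j\EE D_j=\sum_j\EE(N_j-\mathbf 1_{\{N_j\geq1\}})=\delta_h$. Therefore
\begin{eqnarray*}
\fl \EE(1-W)\leq\sum_j\mathsf P_h(N_j\geq2)+\sum_j\EE D_j\leq2\delta_h ,
\end{eqnarray*}
and (\ref{dom}) gives $\mathsf Q(S)\geq\mathsf P_h(S)-2\delta_h$ for every $S$.

Take for $S$ the set of all paths and let $h\to0$. This shows that $\mathsf Q$ has mass one. The same inequality for the complement of $S$ then gives (\ref{tv}). Every $\mathsf P_h$ has one-time densities $w/2$, so $\mathsf Q$ has them too. Finally, $N$ has mean $\NN$ under every $\mathsf P_h$. Applying (\ref{tv}) to bounded truncations of $N$ shows that its mean under $\mathsf Q$ is at most $\NN$, and Statement \ref{s2} gives equality. This proves (a).

For (b), put $R_t=\int_0^t\sigma_ru(X_r,r)\,dr$. Then $X_t-Y_t=R_t+\int_0^t[v(X_r,r)-v(Y_r,r)]\,dr$. By (\ref{lip}) and Gronwall's inequality,
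\begin{equation}\label{gron}
\fl \sup_t|X_t-Y_t|\leq\sup_t|R_t|\;\exp\int_0^T\bigl[G(X_t,t)+G(Y_t,t)\bigr]dt .
\end{equation}
The exponent has mean $2\int\!\!\int Gw$ for every $h$, and so is bounded in probability. It remains to prove that $\EE\sup_t|R_t|\to0$.

Given $\varepsilon>0$, choose a bounded field $a$, Lipschitz in $(x,t)$, with $\int\!\!\int|u-a|\,w<\varepsilon$. Write $a_t=a(X_t,t)$ and $u_t=u(X_t,t)$, and let $[t]$ be the last grid point not after $t$. Then
\begin{eqnarray*}
\fl \sigma_tu_t=\sigma_t(u_t-a_t)+\sigma_t(a_t-a_{[t]})+(\sigma_t-\sigma_{[t]})\,a_{[t]}+\sigma_{[t]}a_{[t]} .
\end{eqnarray*}
The mean time integrals of the moduli of the first three terms are at most
\begin{eqnarray*}
\fl \varepsilon,\qquad h\,\mathrm{Lip}(a)\Bigl[T+\int\!\!\int(|v|+|u|)\,w\Bigr],\qquad 2h\|a\|_\infty\NN,
\end{eqnarray*}
respectively. The last bound holds because the third term vanishes on cells with no interior switch.

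Each sign $\sigma_{t_j}$ is fair and independent of $X_{t_j}$ and of the earlier path. The integral of the fourth term is thus the linear interpolation of a martingale with $n$ increments, each of size at most $h\|a\|_\infty$. By Doob's inequality, the supremum of its modulus has mean at most $2\|a\|_\infty\sqrt{Th}$. Letting $h\to0$ and then $\varepsilon\to0$ proves (b).

For (c), note that all two-momentum ensembles have the same finite mean action,
\begin{eqnarray*}
\fl \EE\int_0^T|\dot X_t|^2dt=4\nu^2\int\!\!\int|\nabla\psi|^2 .
\end{eqnarray*}
The action, set equal to $\infty$ on paths that are not absolutely continuous, is lower semicontinuous under uniform convergence. Every weak limit therefore has finite mean action, and its paths have zero quadratic variation. Each coordinate of Nelson's diffusion has quadratic variation $2\nu T>0$. This completes the proof of Statement \ref{s5}.

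Thus the equivalence proposed in \cite{Chu} holds in a precise form for every state satisfying (\ref{hyp}). A deterministic flow and a Markov process have the same positions and momenta in distribution at each instant, and exchange of labels takes the first into the second. The field $U_w$, which drops out of the mean kinetic energy, governs the switching in both. The identification with Brownian motion has to be given up: the collisions meant to produce it average out the osmotic velocity and leave Bohmian motion. As in Bohm's theory, the paths are guided by a given wave function, so these results do not derive the Schr\"odinger equation. They show that paths with true velocities can carry the density, the current and the quadratic statistics of momentum, and that no other convex average of the momentum can be added to this list.

\end{document}
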